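\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\gr}{\mathcal{R}}
\newcommand{\gl}{\mathcal{L}}
\newcommand{\gj}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[Finite Complete Rewriting Systems]{Finite Complete Rewriting Systems \\ for Semigroups and Their Maximal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray and Malheiro proved that a regular semigroup with finitely many left and right ideals has a finite complete rewriting system if its maximal subgroups do, and left the converse open. We extend their theorem beyond regular semigroups, in particular to abundant ones, and prove partial converses. If a semigroup with finitely many left and right ideals has a finite complete rewriting system, then each maximal subgroup $G$ is of type $\FP_\infty$. Moreover $G*\Z$ has such a system if, for instance, the maximal subgroups above $G$ are finite. The factor $\Z$ can be removed when $G$ is residually finite with more than one end, and for these groups we show that the property passes to subgroups of finite index. For completely simple semigroups the full converse is shown to be equivalent to the open problem of whether the property passes to free factors of groups.
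\end{abstract}

\maketitle

\section{Introduction}

Ru\v{s}kuc \cite{Rus99} showed that a regular semigroup with finitely many left and right ideals is finitely presented exactly when its maximal subgroups are. He asked in \cite[Remark and Open Problem 4.5]{Rus99} whether the same holds for the property of having a finite complete rewriting system, which we abbreviate to FCRS. Gray and Malheiro \cite[Theorem~1]{GM11} settled one direction: if every maximal subgroup of such a semigroup has an FCRS, then so does the semigroup. They left the converse open. Gray, Malheiro and Pride \cite{GMP11} showed that the theorem fails without regularity, even when all Sch\"utzenberger groups have an FCRS.

Our first result replaces regularity by a weaker condition. The \emph{right stabiliser} of $x\in S$ is $\St(x)=\{s\in S^1: xs=x\}$. A \emph{left zero} of $\St(x)$ is an element $f\in \St(x)$ with $fs=f$ for all $s\in\St(x)$.

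\begin{thm}\label{forward}
Let $S$ be a semigroup with finitely many left and right ideals in which every right stabiliser has a left zero. If every maximal subgroup of $S$ has an FCRS, then $S$ has an FCRS.
\end{thm}

If $xyx=x$ then $yx$ is a left zero of $\St(x)$, so Theorem~\ref{forward} contains the theorem of Gray and Malheiro. More generally, the condition holds if for each $x$ there is an idempotent $f$ such that $xs=xt \Leftrightarrow fs=ft$ for all $s,t\in S^1$. Thus it holds in all abundant semigroups \cite{Fou82}. For a non-regular example, take a group $G$ and an isomorphism $\phi\colon H\to H'$ between subgroups of finite index, and adjoin to $G$ a zero and an element $x$ with $hx=x\phi(h)$ $(h\in H)$ and $xGx=0$.

We turn to the converse. Let $G$ be a maximal subgroup of $S$, lying in the $\gj$-class $J$. We call $G$ \emph{exposed} if $fh$ has finite order whenever $f\in J$ is an idempotent, $h$ belongs to a subgroup strictly above $J$ in the $\gj$-order, and $fh=hf\in J$. For example, $G$ is exposed if all maximal subgroups strictly above it are finite. In a completely simple or completely $0$-simple semigroup every maximal subgroup is exposed.

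\begin{thm}\label{converse}
Let $S$ be a semigroup with finitely many left and right ideals which has an FCRS, and let $G$ be a maximal subgroup of $S$.
\begin{enumerate}[(i)]
\item The group $G$ is of type $\FP_\infty$.
\item If $G$ is exposed, then $G*\Z$ has an FCRS.
\end{enumerate}
\end{thm}

It was known that $G$ has finite derivation type, and so is of type $\FP_3$ \cite{GM14,GMP13}. Part (i) was known for $G$ in the minimal ideal \cite{GP11}. The proof of part (ii) rests on the following result about groups. Rewriting systems for groupoids are defined in Section~\ref{prelims}.

\begin{thm}\label{stable}
For a group $G$ the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is a free factor of a group which has an FCRS;
\item some connected groupoid with finitely many objects and vertex group $G$ has an FCRS;
\item $G*\Z$ has an FCRS.
\end{enumerate}
\end{thm}

The background to this theorem is as follows. Groves and Smith \cite{GS93} proved that a group has an FCRS if a subgroup of finite index does, and asked about the converse. Pride and Wang \cite{PW00} proved that if $G$ has an FCRS and $[G:H]=n$, then $H*F_{n-1}$ has an FCRS, where $F_k$ is the free group of rank $k$. It is not known whether the property passes to subgroups of finite index, or to free factors; see \cite{PW00,GL26}. Gray and Linton \cite{GL26} say that $G$ \emph{stably} admits an FCRS if some $G*F_k$ has one. They prove this for finite graphs of finitely generated free groups, with $k=2$ in general and $k=1$ when $G$ has a proper subgroup of finite index. Theorem~\ref{stable} shows that $k=1$ suffices for every group that stably admits an FCRS.

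\begin{cor}\label{simple}
A group $G$ is a maximal subgroup of some completely simple (or completely $0$-simple) semigroup with an FCRS if and only if $G*\Z$ has an FCRS. Hence the converse of the Gray--Malheiro theorem holds for these semigroups if and only if having an FCRS passes to free factors of groups.
\end{cor}

\begin{proof}
A finitely generated completely ($0$-)simple semigroup has finitely many left and right ideals, so one direction is Theorem~\ref{converse}(ii). The other follows from Theorem~\ref{stable} and Lemma~\ref{groupoid}(ii) below, adjoining a zero if required. The last sentence then follows from Theorem~\ref{stable}.
\end{proof}

\begin{cor}\label{ends}
Suppose that $G*\Z$ has an FCRS, as it does when $G$ has one, and let $H$ have finite index in $G$. Then $H*\Z$ has an FCRS. If $G$ is residually finite and has more than one end, then both $G$ and $H$ have an FCRS.
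\end{cor}

\begin{proof}
Let $n=[G:H]$. The preimage of $H$ under the retraction $G*\Z\to G$ has index $n$ and is isomorphic to $H*F_n$. By \cite{PW00}, $H*F_{2n-1}$ has an FCRS, so $H*\Z$ has one by Theorem~\ref{stable}.

Now let $G$ be residually finite with more than one end. The same is true of $H$, so it is enough to treat $G$. By Stallings' theorem, $G$ splits non-trivially over a finite subgroup $C$. Choose a finite quotient of $G$ in which $C$ embeds and, in the case of an amalgam, has image properly contained in the images of both factors. The kernel $N$ acts on the Bass--Serre tree with trivial edge stabilisers. The quotient graph is finite and has no vertex of valence one, so it contains a cycle. Hence $N\cong A*\Z$ for some group $A$. By the first paragraph $A*\Z*\Z$ has an FCRS, so $A*\Z$ has one by Theorem~\ref{stable}. By \cite{GS93}, so does $G$.
\end{proof}

This answers the question of Groves and Smith for residually finite groups with more than one end. We also obtain a positive answer to Ru\v{s}kuc's question, in both directions, in the following situation.

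\begin{cor}\label{iff}
Let $S$ be a semigroup with finitely many left and right ideals in which every right stabiliser has a left zero. Suppose that each maximal subgroup is either elementary amenable, or is exposed and residually finite with more than one end. Then $S$ has an FCRS if and only if all its maximal subgroups do.
\end{cor}

\begin{proof}
An elementary amenable group of type $\FP_\infty$ has a constructible soluble subgroup of finite index \cite[Theorem~1.1]{KMN09}, and therefore has an FCRS \cite{GS93}. Now combine Theorems~\ref{forward} and~\ref{converse} with Corollary~\ref{ends}.
\end{proof}

We do not prove the full converse of the Gray--Malheiro theorem. By Corollary~\ref{simple}, removing the factor $\Z$ from Theorem~\ref{converse}(ii) is exactly the free factor problem. We also do not know whether Theorem~\ref{converse}(ii) holds for subgroups that are not exposed.

Section~\ref{prelims} fixes terminology and proves two lemmas used throughout. Theorem~\ref{forward} is proved in Section~\ref{sec_forward}, Theorem~\ref{stable} in Section~\ref{sec_free}, and Theorem~\ref{converse} in Section~\ref{sec_converse}.

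\section{Preliminaries}\label{prelims}

We use \cite{How95} for semigroup theory. Let $S$ have finitely many left and right ideals. Then some power of each element lies in a subgroup, and $\gj=\mathcal{D}$. Also $S$ is \emph{stable}: if $xy\,\gj\,x$ then $xy\,\gr\,x$, and if $xy\,\gj\,y$ then $xy\,\gl\,y$. By the Miller--Clifford theorem, for $\gj$-related $x,y$ we have $xy\in R_x\cap L_y$ if and only if $L_x\cap R_y$ contains an idempotent. We write $H_f$ for the maximal subgroup at an idempotent $f$.

A \emph{semigroupoid} is a category that need not have identities. Ours have finitely many objects, and arrows are composed from left to right. An \emph{FCRS} for a semigroupoid consists of finitely many letters, each representing an arrow, and finitely many rules $\ell\to r$. Here $\ell$ and $r$ are \emph{paths}, that is, non-empty composable words, which represent the same arrow. We require the system to be \emph{noetherian} (there is no infinite sequence of reductions) and every arrow $s$ to be represented by exactly one irreducible path, its \emph{normal form}. With one object this is the usual notion for semigroups. For monoids it does not matter whether semigroup or monoid presentations are used; see \cite[Section~2]{GM11}.

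We write $\overline{w}$ for the element represented by $w$, and $\equiv$ for equality of words. A noetherian system remains terminating if deletion of a first or last letter is also allowed as a step. Indeed, retaining the deleted letters would turn an infinite sequence of steps into an infinite sequence of reductions.

Let a semigroupoid $\cS$ have an FCRS with normal forms $\nu(s)$, and let $K$ be at least the length of every left hand side. Let $B$ be the finite set of arrows $b$ with $|\nu(b)|<2K$. Cut $\nu(s)$ into blocks of length $K$, except that the last block has length at least $K$ and less than $2K$. If $|\nu(s)|<K$, use a single block. Each block is the normal form of an element of $B$, so this defines a path $\beta(s)$ over the alphabet $B$.

\begin{lem}\label{blocks}
The rules $bc\to\beta(\overline{bc})$, for composable $b,c\in B$ with $bc\not\equiv\beta(\overline{bc})$, form an FCRS for $\cS$ with normal forms $\beta(s)$.
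\end{lem}

\begin{proof}
The path $bc$ is irreducible if and only if $|\nu(b)|=K$, $|\nu(c)|\geq K$ and $\nu(b)\nu(c)$ is irreducible. An original left hand side meets at most two consecutive blocks of length at least $K$. Hence the irreducible paths are exactly the $\beta(s)$.

The \emph{expansion} of $b_1\cdots b_m$ is $\nu(b_1)\cdots\nu(b_m)$. Each new rule either properly reduces the expansion or leaves it unchanged. So in an infinite reduction sequence the expansion is eventually constant, and the rules merely cut it differently. Call a block \emph{short} if its length is less than $K$. A recutting that involves a short block lowers the number of short blocks. Any other recutting creates no short block, and shortens the first of the two blocks to length $K$. It therefore lowers the sequence of block lengths lexicographically. There are only finitely many such sequences, so the process stops.
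\end{proof}

Call an FCRS \emph{quadratic} if its letters are distinct arrows and its rules replace each path of length two that is not a normal form by its normal form. By Lemma~\ref{blocks} we may always take an FCRS to be quadratic, with any prescribed finite set of arrows among its letters. We shall also use the following immediate consequence.
\begin{itemize}
\item[$(*)$] If $\cT\subseteq\cS$ is closed under composition, and all letters of $\beta(t)$ lie in $\cT$ for every $t\in\cT$, then the letters in $\cT$ and the rules among them form an FCRS for $\cT$.
\end{itemize}
Taking $K$ large in $(*)$ recovers the theorem of Wong and Wong \cite{WW11} on subsemigroups with finite complement.

The first part of the next lemma is essentially the argument of Pride and Wang \cite{PW00}.

\begin{lem}\label{groupoid}
Let $\cG$ be a connected groupoid with $n$ objects and vertex group $G$. If $\cG$ has an FCRS, then so do
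\begin{enumerate}[(i)]
\item the group $G*F_{n-1}$;
\item the direct product of $G$ with the $n\times n$ rectangular band, which is a completely simple semigroup.
\end{enumerate}
\end{lem}

\begin{proof}
Take a quadratic FCRS in which the identity arrows $1_v$ are letters. Choose an arrow $x_v$ from a base object to each object $v$, using the identity at the base. Every arrow is then uniquely of the form $x_v^{-1}gx_w$ with $g\in G$.

(i) Apply the rules to arbitrary words, and add rules deleting each $1_v$. The monoid presented is generated by the arrows, subject to the composition table and to $1_v=1$. So it is $G*F_{n-1}$. Every word splits into maximal paths. Deleting $1_v$ from a path of length at least two is already a rule of the original system. Thus each reduction either reduces one maximal path in the original system or lowers the number of maximal paths, and the new system is noetherian. Every critical pair arises from a path and resolves in the original system.

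(ii) Identify $x_v^{-1}gx_w$ with $(v,g,w)$. The product $(v,g,w)(v',h,w')=(v,gh,w')$ extends composition. Add a rule replacing each non-composable pair of letters by the normal form of its product. These rules lower the number of non-composable adjacent pairs in a word, and the old rules preserve that number. So the system is noetherian, and its irreducible words are the old normal forms.
\end{proof}

\section{Complete rewriting systems for semigroups whose stabilisers have left zeros}\label{sec_forward}

Throughout this section $S$ satisfies the hypotheses of Theorem~\ref{forward}. We use a one-sided version of the normal forms in \cite[Section~4]{GM11}, but treat all $\gj$-classes at once. We may assume that $S$ is a monoid, since an adjoined identity will occur in no normal form other than its own and can be discarded afterwards.

Choose a set $E$ consisting of one idempotent from each $\gl$-class that contains an idempotent. It is finite, and is partially ordered by $g\leq f\Leftrightarrow gf=g$. Any two left zeros of $\St(x)$ are $\gl$-related idempotents, and an idempotent $\gl$-related to a left zero of $\St(x)$ is again one. So $\St(x)$ has exactly one left zero in $E$. We call it the \emph{type} $\tau(x)$ of $x$.

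\begin{lem}\label{types}
Let $x,y\in S$ and $f\in E$.
\begin{enumerate}[(i)]
\item We have $xf=x$ if and only if $\tau(x)\leq f$. In particular $\tau(yx)\leq\tau(x)$.
\item The group $H_f$ acts freely on $\tau^{-1}(f)$ by right multiplication. There are finitely many orbits, and $H_f$ is one of them.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate from the definition. For (ii), let $\tau(x)=f$, $h\in H_f$ and $g=\tau(xh)$. Then $g\leq f$ by (i). Also $xhgh^{-1}=x$, so $fhgh^{-1}=f$. Thus $g\,\gj\,f$, and stability gives $g=f$. Hence $H_f$ acts on $\tau^{-1}(f)$. The action is free, because $xh=x$ implies $h=fh=f$. Since $\tau(f)=f$, one orbit is $H_f$.

Suppose that $x$ and $y$ have type $f$ and that $y=xs$ and $x=yt$. Put $h=fsf$ and $h'=ftf$. Then $y=xh$ and $x=yh'$. So $xhh'=x$ and $yh'h=y$, which give $hh'=h'h=f$. Hence $h\in H_f$, and each $\gr$-class meets at most one orbit.
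\end{proof}

For each $f\in E$ take a quadratic FCRS for $H_f$ on an alphabet $A_f\subseteq H_f$ containing $f$, with normal forms $\nu(h)$. Let $Y_f$ be a set of representatives for the orbits in $\tau^{-1}(f)$ other than $H_f$. Extend $\nu$ to $S$ by
\[
\nu(y)\equiv y,\qquad \nu(yh)\equiv y\,\nu(h)\qquad (y\in Y_f,\ h\in H_f\setminus\{f\}).
\]
Every letter of $\nu(s)$ has type $\tau(s)$. Let $X$ be the union of all the sets $A_f$ and $Y_f$, and let $R$ consist of the rules
\[
cd\to\nu(\overline{cd})\qquad (c,d\in X,\ cd\not\equiv\nu(\overline{cd})).
\]
By Lemma~\ref{types}(i), the type of the right hand side is at most $\tau(d)$.

\begin{lem}\label{noeth}
The system $R$ is noetherian.
\end{lem}

\begin{proof}
Let $D\subseteq E$ be closed downwards. The words whose letters have types in $D$ are closed under reduction. We show by induction on $|D|$ that none of them starts an infinite reduction sequence. Let $f$ be maximal in $D$. Call letters of type $f$ \emph{high} and the others \emph{low}. If $d$ is low, then so is every letter of $\nu(\overline{cd})$.

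Cut each maximal run of high letters immediately before every letter of $Y_f$, and call the pieces \emph{segments}. A word then has the form
\[
v_0s_1v_1\cdots s_kv_k,
\]
where the $v_i$ are possibly empty words of low letters and the segments $s_i$ lie in $A_f^+\cup Y_fA_f^*$. Reduction of low words terminates by induction. Reduction within a segment terminates as well, since it uses only the rules for $H_f$ and the rules $yf\to y$.

Call a segment \emph{passive} if it begins with a letter $d\in A_f$ and is preceded by a letter $c$, necessarily low, with $cf=c$. In this situation $\tau(\overline{cd})\neq f$. Otherwise $c=cdd^{-1}$ would have type $f$ by Lemma~\ref{types}(ii).

An application of a rule with left hand side $cd$ is of one of four kinds.
\begin{enumerate}
\item The word $cd$ lies within some $v_i$ or some $s_i$, which is reduced.
\item The letter $c$ ends $s_i$ and $d$ begins $v_i$. Then $s_i$ loses its last letter, and $v_i$ is replaced by another low word.
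\item The letter $d$ begins $s_i$ and $\tau(\overline{cd})=f$. Then $s_i$ is not passive. The factor $v_{i-1}$ or $s_{i-1}$ containing $c$ loses its last letter, and $s_i$ is replaced by another word in $A_f^+\cup Y_fA_f^*$.
\item The letter $d$ begins $s_i$ and $\tau(\overline{cd})\neq f$. Then $cd$ is replaced by a low word whose last letter has type at most $f$. So $s_i$ loses its first letter, and what remains of it, if anything, is passive.
\end{enumerate}
No step increases $k$, so in an infinite sequence we may assume that $k$ is constant. A passive segment then stays passive. Indeed, outside case (4), the letter preceding it can change only as the second letter of a left hand side, and this does not raise its type. So we may also assume that the set of passive segments is constant.

A passive segment changes only by being reduced or by losing an end letter, and this happens finitely often. Hence case (4) eventually ceases to occur. In each of the cases (1)--(3), the leftmost entry of $(v_0,s_1,\ldots,s_k,v_k)$ that changes is either reduced or loses its last letter. These operations terminate on each entry, so the sequence is finite.
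\end{proof}

\begin{proof}[Proof of Theorem~\ref{forward}]
The irreducible words of length two are those irreducible in the system for some $H_f$, together with the words $ya$ with $y\in Y_f$ and $a\in A_f\setminus\{f\}$. The only normal form in $H_f$ that begins with $f$ is $f$ itself. It follows that the $R$-irreducible words are exactly the words $\nu(s)$, one for each $s\in S$. With Lemma~\ref{noeth}, this shows that $R$ is an FCRS for $S$.
\end{proof}

\section{Complete rewriting systems for free products}\label{sec_free}

Here we prove Theorem~\ref{stable}. The first step passes from a free product to a groupoid.

\begin{prop}\label{factor}
If $P=G*L$ has an FCRS, then so does some connected groupoid with finitely many objects and vertex group $G$.
\end{prop}

\begin{proof}
Fix an FCRS for $P$, as a semigroup, with alphabet $X$ and normal forms $\nu$. The \emph{normal path} from $p$ to $p'$ is the path in the Cayley graph that starts at $p$ and is labelled by $\nu(p^{-1}p')$. Subpaths of positive length of normal paths are normal.

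Let $T$ be the set of elements whose reduced form in $G*L$ is empty or begins with a syllable from $L$. The sets $gT$, for $g\in G$, partition $P$; call them \emph{branches}. If $q\in T$, $x\in X$ and $qx^{\pm1}\notin T$, then $q$ cancels completely against $x^{\pm1}$. This leaves finitely many possibilities for $q$. So there is a finite set $Z_0\subseteq T$ such that every edge joining two different branches has both ends in $GZ_0$.

Choose a finite set $Z$ with $Z_0\cup\{1\}\subseteq Z\subseteq T$ such that $GZ$ contains all vertices of normal paths between elements of $Z_0$. Take $K$ in Lemma~\ref{blocks} greater than the length of every normal path between elements of $Z$.

Let $p,p'\in GZ$, and split the normal path from $p$ to $p'$ into maximal pieces lying in single branches. Each piece other than the first and last joins two points of some $gZ_0$, and so lies in $GZ$. The first and last pieces each join two points of some $gZ$, and so have length less than $K$. Therefore every point at which $\beta$ cuts this path lies in $GZ$.

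Let $\cG$ be the groupoid with object set $Z$ whose arrows are the triples $(z,p,z')$ with $zp\in Gz'$, composed by multiplying middle entries. It is connected, and its vertex group at $1$ is $G$. Take as letters the arrows $(z,b,z')$ with $b\in B$. Distinct elements of $Z$ lie in distinct cosets $Gz$. So, by the previous paragraph, for each arrow $(z,p,z')$ the word $\beta(p)$ labels a unique path of letters from $z$ to $z'$. Consequently the rules of Lemma~\ref{blocks} lift to $\cG$. The lifted system is finite and noetherian, and it has one irreducible path for each arrow.
\end{proof}

The second step lowers the rank of the free factor. We embed $G*F_n$ in $G*\Z$ as a vertex stabiliser for an action on a CAT(0) square complex, and rewrite using the normal cube paths of Niblo and Reeves \cite[Section~3]{NR98}.

We recall what is needed. In a CAT(0) cube complex, a \emph{step} is an ordered pair of diagonally opposite vertices of a cube of positive dimension. Its \emph{weight} is the dimension of that cube. The \emph{star} of a cube is the union of the cubes containing it. A sequence of consecutive steps is \emph{normal} if the cube of each step meets the star of the preceding cube only in their common vertex. Any two vertices $u,w$ are joined by a unique normal sequence. Its total weight is the distance from $u$ to $w$ in the $1$-skeleton. Its first cube is spanned by all the edges at $u$ that begin a shortest edge path to $w$. These statements involve only convex hulls of finite sets, so they do not need local finiteness.

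\begin{lem}\label{cubes}
Starting from any finite sequence of consecutive steps, repeatedly replace a non-normal pair of adjacent steps by the normal sequence with the same end points. This process terminates.
\end{lem}

\begin{proof}
Let the pair run from $u$ through $v$ to $w$, with first cube $C$. If the replacement does not lower the total weight, then it preserves it, and every edge of $C$ at $u$ begins a shortest path to $w$. So the first cube of the normal sequence contains $C$. It is not equal to $C$: otherwise the normal sequence would continue with the single step from $v$ to $w$, and the pair would be normal. Hence each replacement either lowers the total weight, or preserves it and raises the sequence of weights lexicographically. Only finitely many sequences of weights have a given sum.
\end{proof}

\begin{prop}\label{rank}
If $G*F_n$ has an FCRS for some $n\geq0$, then $G*\Z$ has an FCRS.
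\end{prop}

\begin{proof}
A free product of two groups with an FCRS has an FCRS, so we may assume that $G$ is infinite and $n\geq1$. Let $Q=G*\langle t\rangle$. Choose $3n$ distinct elements $a_{ij}\in G$, and put
\[
x_i=t\,a_{i1}\,t\,a_{i2}\,t\,a_{i3}\,t\quad(1\leq i\leq n),\qquad P=\langle G,x_1,\ldots,x_n\rangle\leq Q.
\]
Substitute these expressions into a reduced word of $G*F(x_1,\ldots,x_n)$. Letters $t^{\pm1}$ can cancel only within a factor $x_ix_j^{-1}$ or $x_i^{-1}x_j$ with $i\neq j$. In such a factor just one pair cancels, because $a_{i3}\neq a_{j3}$ and $a_{i1}\neq a_{j1}$. So the two middle occurrences of $t^{\pm1}$ in each $x_i^{\pm1}$ survive. Hence $P\cong G*F_n$, and $P$ has an FCRS.

\emph{The complex.} The group $Q$ is obtained from $P$ by adding the generator $t$ and the $n$ relators $t\,a_{i1}\,t\,a_{i2}\,t\,a_{i3}\,t\,x_i^{-1}$. Attach a corresponding edge and $n$ two-cells to a presentation complex for $P$. In the universal cover, collapse to a point each component of the preimage of the complex for $P$. The result is a simply connected square complex $\Sigma$. Its vertices are the cosets $qP$. For each $q\in Q$ it has one edge, from $qP$ to $qtP$, and $n$ squares. The group $Q$ permutes the edges freely and the squares freely.

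The link of the vertex $P$ is read off from the relators, as for the star graph of a relative presentation \cite{BP92}. For each $p\in P$ it has a vertex $p^+$, for the start of the edge indexed by $p$, and a vertex $p^-$, for the end of the edge indexed by $pt^{-1}$. It has one edge joining $p^-$ to $(pd)^+$ for each $p\in P$ and each $d$ in the list of all $a_{ij}$ and $x_i^{-1}$. These $4n$ elements are distinct, so the link is a bipartite graph without multiple edges. By Gromov's link condition \cite[II.5.20]{BH99}, $\Sigma$ is CAT(0). Each edge lies in $4n$ squares, so a given step can be followed by only finitely many steps with which it forms a non-normal pair.

\emph{The rewriting system.} The group $Q$ acts freely on steps, with finitely many orbits. From each orbit choose a step $\sigma$ starting at $P$, and choose $\overline{\sigma}\in Q$ such that $\sigma$ ends at $\overline{\sigma}P$. Take a monoid FCRS for $P$ on an alphabet $Z$, and adjoin the chosen steps as new letters, with $\sigma$ representing $\overline{\sigma}$. A word has the form
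\[
w_0\sigma_1w_1\cdots\sigma_kw_k\qquad(w_j\in Z^*).
\]
Let $q$ be the element it represents, and let $q_j$ be represented by the prefix preceding $\sigma_j$. The \emph{trace} of the word is the sequence of consecutive steps $q_1\sigma_1,\ldots,q_k\sigma_k$, which runs from $P$ to $qP$.

Conversely, let $q$ and a sequence of steps from $P$ to $qP$ be given. By freeness they determine the $\sigma_j$ and the $q_j$, and hence the elements $\overline{w_j}\in P$. So each $q\in Q$ is represented by exactly one word $\nu(q)$ whose trace is normal and whose factors $w_j$ are irreducible.

Take the rules for $P$ together with all rules
\[
\sigma w\sigma'\to\nu(\overline{\sigma w\sigma'}),
\]
where $w\in Z^*$ is irreducible and the trace of $\sigma w\sigma'$ is not normal. There are finitely many of these, since $\sigma$ and the second step of the trace determine $w$ and $\sigma'$. The irreducible words are exactly the $\nu(q)$. The rules for $P$ do not change the trace, and each new rule changes it as in Lemma~\ref{cubes}. So a reduction sequence uses the new rules finitely often, after which it terminates because the system for $P$ is noetherian.
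\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Proposition~\ref{factor} shows that (i) implies (ii). Lemma~\ref{groupoid}(i) and Proposition~\ref{rank} show that (ii) implies (iii). Clearly (iii) implies (i).
\end{proof}

\section{Complete rewriting systems for maximal subgroups}\label{sec_converse}

It remains to prove Theorem~\ref{converse}. Let $S$ have finitely many left and right ideals and an FCRS. Let $G=H_e$, and let $J$ be the $\gj$-class of $e$.

We define a semigroupoid $\cK$, in the spirit of the kernel category of \cite{RT89}. Its objects are the finitely many idempotents of $J$. Its arrows from $f$ to $g$ are the triples
\[
(f,s,g)\qquad\text{with } s\in S \text{ and } fs=sg\in J,
\]
and we call $s$ the \emph{label} of the arrow. By stability, $fs\in R_f\cap L_g$. Composition is given by $(f,s,g)(g,t,h)=(f,st,h)$. This is an arrow because $fst=sgt=sth$, and because $fst=(fs)(gt)$ lies in $J$ by the Miller--Clifford theorem.

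Every label lies in $J$ or strictly above $J$. The arrows with label in $J$ form an ideal $\cG$ of $\cK$. By stability they are exactly the triples $(f,s,g)$ with $s\in R_f\cap L_g$. So $\cG$ is a connected groupoid with vertex group $G$; it is the part of Nambooripad's groupoid \cite{Nam79} belonging to $J$. The map $\rho(f,s,g)=(f,fs,g)$ is a homomorphism from $\cK$ to $\cG$ that fixes $\cG$.

\begin{lem}\label{lift}
The semigroupoid $\cK$ has an FCRS.
\end{lem}

\begin{proof}
We first show that if $(f,st,h)$ is an arrow, then there is a unique $g$ such that $(f,s,g)$ and $(g,t,h)$ are arrows. Put $x=fs$ and $y=th$. Then $xy=fst=sth\in J$, so $x,y\in J$ and $xy\in R_x\cap L_y$. Hence $L_x\cap R_y$ contains a unique idempotent $g$, and this is the only candidate. Write $g=yz$ with $z\in S^1$. Then $sg=sthz=fstz$, so $sg=fsg=xg=fs$. Dually $gt=th$, as required.

It follows that if $(f,\overline{w},h)$ is an arrow, then the word $w$, over the alphabet of the given FCRS, lifts to a unique path from $f$ to $h$ in the letters $(f',x,g')$. For each rule $\ell\to r$ and each arrow $(f,\overline{\ell},h)$, take the lift of $\ell\to r$ as a rule. A reduction of a path projects to a reduction of its underlying word, and a path is irreducible exactly when its underlying word is. So these finitely many rules form an FCRS.
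\end{proof}

\begin{lem}\label{pump}
Suppose that $G$ is exposed, and fix a quadratic FCRS for $\cK$. There is a number $N$ such that, in any irreducible path representing an arrow of $\cG$, every factor of length greater than $N$ represents an arrow of $\cG$.
\end{lem}

\begin{proof}
Let $N=ml^2$, where $m$ is the number of letters and $l$ is the number of $\gl$-classes of $S$. Write $[w]$ for the label of the arrow represented by a path $w$. Suppose that $w$ is irreducible with $[w]\in J$, and that $uv$ is a prefix of $w$ with $|v|>N$ and $[v]\notin J$. By the pigeonhole principle $v$ has distinct non-empty prefixes $v_1$ and $v_1z$ that end in the same letter and satisfy
\[
[v_1]\ \gl\ [v_1z],\qquad [uv_1]\ \gl\ [uv_1z].
\]
The path $z$ is closed, so it represents an arrow $(f,s,f)$.

Write $w\equiv uv_1zw'$. Since the system is quadratic, the paths $uv_1z^kw'$ $(k\geq0)$ are all irreducible, and so represent distinct arrows. Since $\gl$ is a right congruence, their labels are $\gl$-related to $[w]$, so these arrows lie in $\cG$. Applying $\rho$ shows that $fs\in H_f$ has infinite order.

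Similarly $[v_1]s^k\ \gl\ [v_1]$ for all $k$. As $\cG$ is an ideal and $[v]\notin J$, the element $[v_1]$ lies strictly above $J$. Hence so does every power of $s$. Some power $h$ of $s$ lies in a subgroup, and $fh=hf$ is a positive power of $fs$. It has infinite order, which contradicts the assumption that $G$ is exposed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
(i) Adjoin a new identity at each object of $\cK$, to obtain a category $\cK^1$. By Lemma~\ref{lift} it has a finite convergent presentation. Guiraud and Malbos \cite[Section~5]{GuM12} proved that such a category is of type $\FP_\infty$, extending the theorem of Anick, Groves and Squier. In particular, the constant functor $\Z$ on $\cK^1$ has a resolution by direct summands of finite sums of the representable functors $\Z\cK^1(f,-)$.

Let $\epsilon=(e,e,e)$. Since $\cG$ is an ideal, $\cK^1(f,e)\epsilon=\cG(f,e)$ and $\epsilon\,\cK^1(e,e)\epsilon=G$. So $V\mapsto V(e)\epsilon$ is an exact functor with values in right $\Z G$-modules. It sends the constant functor to the trivial module $\Z$. It sends $\Z\cK^1(f,-)$ to $\Z\cG(f,e)$, which is free of rank one. We obtain a resolution of $\Z$ by finitely generated projective $\Z G$-modules.

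(ii) Apply Lemma~\ref{blocks} to the system of Lemma~\ref{pump}, with $K>\max(N,1)$. If $\gamma\in\cG$, then either $\beta(\gamma)$ is the single letter $\gamma$, or all its blocks have length greater than $N$. In both cases all its letters lie in $\cG$. By $(*)$ the groupoid $\cG$ has an FCRS. Theorem~\ref{stable} now shows that $G*\Z$ has an FCRS.
\end{proof}

\end{document}
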